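\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qedbox}{\hfill$\square$}
\newenvironment{itquote}
  {\begin{quote}\itshape}
  {\end{quote}\ignorespacesafterend}

\begin{document}

\title{A Sharp Born Rule for Random-Matrix Measurement Dynamics with a Conserved Observable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kryukov has proposed that a measured state performs a unitary random walk driven by the Gaussian Unitary Ensemble, and that the detector classes in which it is found have Born probabilities. We prove a sharp form of this claim for the walk that conserves the measured observable, which is the strong-drift limit of the unrestricted walk. Suppose that all pointer positions have equally many background states, and that each branch of the measurement makes one more state available at its own position. Given that one position carries weight at least $1-\eps$, the equilibrium law of that position is within $\eps$ of the Born law in total variation. This holds for every input state, number of outcomes, and device dimension, and the bound is optimal. Conversely, no other allocation of states to pointer positions gives the Born rule as $\eps\to0$. Sequences of such devices reproduce the statistics of the projection postulate, and resolve $m$ outcomes in a number of steps polynomial in $m$. We also show that EPR correlations of this kind require Hamiltonians that couple the laboratories. Records are rare events of the walk, and the recording rule remains an assumption.
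\end{abstract}

\maketitle

\section{Introduction}

The Schr\"odinger equation is linear, while a measurement ends with a single outcome whose probability is quadratic in the state. An account of measurement that keeps the equation must say what counts as an outcome, and it must explain why outcomes occur with these particular frequencies.

Several routes have been explored. Collapse models modify the equation so that the weights of the outcomes play a fair game \cite{Pearle}. Linear dynamics that is required to produce an outcome in every run faces known obstructions \cite{BG,Mertens}. Schulman retains unitarity and admits only special apparatus states that evolve to definite outcomes, obtaining the Born rule from an assumed Cauchy distribution of perturbations \cite{Schulman}. Other models select an outcome by comparing the amplitudes with auxiliary complex random variables \cite{WS,DH,LaCour}. Random Hamiltonians that commute with the measured observable have been used to study decoherence and objectivity, with the Born weights taken from the standard theory \cite{Korbicz,Schwarzhans,Engineer}.

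Kryukov's conjecture {\bf (RM)} drives the state by independent Hamiltonians from the Gaussian Unitary Ensemble (GUE) and represents outcomes by finite-resolution classes of states \cite{K1}. His central claim is that after many steps, given that the state lies in some class, the classes have Born probabilities. The argument extends a normal law on localized states to a function of the Fubini-Study distance. It has since been developed further \cite{K2,K4}, examined numerically \cite{K3}, and represented as a gambler's ruin for the class weight \cite{Forster}; a related proposal appears in \cite{Torres}. To our knowledge, these works do not derive a bound on the deviation from the Born rule from the law of the matrices. Moreover, as shown below, the unrestricted walk makes classes of equal dimension equally likely at long times, whatever the initial state.

Here we show that the claim becomes a theorem when the walk conserves the measured observable and the device satisfies a counting condition, and that this condition is necessary. The Hamiltonians remain centered, Gaussian, independent from step to step, and independent of the state. The Born probabilities appear as relative volumes of the detector classes, with an error no larger than the tolerance that defines the classes. We take the walk and the recording rule from Kryukov, and conditioning on rare definite outcomes goes back to Schulman. The origin of the exponent two in the area of a complex disk is shared with \cite{WS,DH}. The volume law, its optimal error bound, and its converse are, as far as we know, new.

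We first define the walk and compute the volumes of the classes. We then apply the result to the measurement problem, the choice of device, collapse, and EPR correlations. We close by stating what is assumed and what remains open.

\section{The Formalism}

Let $\psi$ be a unit vector in an arbitrary Hilbert space. A measurement with $m\ge2$ outcomes is given by operators $M_k$ with $\sum_kM_k^\dagger M_k=1$, and its Born weights are
\begin{equation}
p_k=\|M_k\psi\|^2 .
\end{equation}
For a position measurement, $M_k$ projects onto the $k$th cell. Mixed states are included by purification.

For later use we allow, besides the branches $k=1,\dots,m$, a branch $k=0$ to which no outcome corresponds. We write
\[
q=p_1+\dots+p_m>0 .
\]
In an ordinary measurement branch $0$ is absent and $q=1$. The index $j$ always runs over $1,\dots,m$, and $k$ runs over all branches present.

The device has a finite-dimensional Hilbert space $\D$ with mutually orthogonal projections $Q_1,\dots,Q_m$, the pointer positions. States annihilated by every $Q_j$ are called neutral. In branch $k$ the device can explore a subspace $\D_k\subset\D$ that is invariant under all $Q_j$. We put
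\begin{equation}
N_k=\dim\D_k,\qquad n_{jk}=\dim Q_j\D_k .
\end{equation}
The usual unitary premeasurement stores $k$ in a register and produces the state
\begin{equation}
\label{state}
\Psi_t=\sum_k M_k\psi\otimes|k\rangle\otimes\chi_k(t)
\end{equation}
at $t=0$, with fixed unit vectors $\chi_k(0)\in\D_k$. For a nondegenerate observable the system can itself serve as the register. One may then start from a product state $\psi\otimes\chi$, where $\chi$ is a neutral state common to all $\D_k$.

We study the conserving version of {\bf (RM)}:
\begin{itquote}{\bf (CRM)}
Each step applies $\exp(-i\sum_k|k\rangle\langle k|\otimes H_k)$. The Hamiltonians $H_k$ on $\D_k$ are drawn from the GUE, independently for every branch and every step.
\end{itquote}
The GUE density is proportional to $\exp(-\mathrm{Tr}H^2/2v^2)$, where $v>0$ absorbs $\hbar$ and the duration of a step. The state keeps the form \eqref{state}, and the vectors $\chi_k(t)$ perform independent random walks that do not depend on $\psi$.

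Fix a tolerance $0<\eps<1/2$. The detector classes are the disjoint sets
\begin{equation}
\label{class}
C_j=\{\Psi:\ \langle\Psi,Q_j\Psi\rangle\ge1-\eps\}.
\end{equation}
Thus $C_j$ consists of the states within Fubini-Study distance $\arcsin\sqrt\eps$ of pointer position $j$. We specify resolution by pointer weight, where \cite{K1} uses position variance, and we adopt the recording rule of that work:
\begin{itquote}{\bf (R)}
Outcome $j$ is recorded when an inspection finds the state in $C_j$. An inspection does not alter the state.
\end{itquote}
By \eqref{state}, membership in $C_j$ is the condition
\begin{equation}
\label{leak}
\sum_kp_k\bigl(1-\langle\chi_k,Q_j\chi_k\rangle\bigr)\le\eps .
\end{equation}

Let $\mu$ be the product of the uniform probability measures on the unit spheres of the $\D_k$. It is the equilibrium of the walk.

\begin{itquote}{\bf Lemma.}
There is $c\in(0,1)$, depending only on $v$ and the $N_k$, with the following property. For any initial vectors and any $t\ge1$, the law of $(\chi_k(t))_k$ is $(1-\zeta)\mu+\zeta\nu$, where $\zeta=(1-c)^t$ and $\nu$ is a probability measure.
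\end{itquote}

\emph{Proof.}
The map $H\mapsto e^{-iH}$ is Lipschitz and takes the compact set $\{\|H\|\le\pi\}$ onto $U(N)$. Both spaces have real dimension $N^2$. Hence the part of this set that is mapped into a Borel set $B$ has Lebesgue measure at least a constant times the Haar measure of $B$. The GUE density is bounded below on the compact set.

One step is therefore a mixture of Haar measure on $\prod_kU(N_k)$, with some weight $c$, and another law. A product of independent steps is Haar distributed if one factor is. This occurs with probability $1-(1-c)^t$. \qedbox

\medskip

The same proof applies to a single GUE matrix acting on all of $\mathcal K=\bigoplus_k|k\rangle\otimes\D_k$. The accumulated unitary then tends to Haar measure on $U(\mathcal K)$, so pointer positions of equal dimension become equally likely for every $\psi$. This is why the unrestricted walk cannot give the Born rule at long times.

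Let $W_j$ be the $\mu$-probability of \eqref{leak}. The equilibrium probability of a record, and the law of the record given that there is one, are
\begin{equation}
w=\sum_jW_j,\qquad P_j=\frac{W_j}{w}.
\end{equation}
We call the device \emph{matched} if, for some integer $n\ge1$,
\begin{equation}
\label{matched}
n_{jk}=n+\delta_{jk}.
\end{equation}
Every pointer position then has $n$ background states, available in all branches. Position $j$ has one further signal state, available only in branch $j$. For instance, this may be the state in which the particle is captured in cell $j$. The number of neutral states is arbitrary in each branch. For a matched device, write
\[
r_k=N_k-n,\qquad R=\sum_kr_k .
\]

The mechanism can be seen before any calculation. Condition \eqref{leak} confines each unwanted complex amplitude in branch $k$ to a disk whose area is of order $\eps/p_k$. For class $j$, the signal state removes one such constraint from branch $j$. The volume of that class therefore gains a factor proportional to $p_j$.

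The following theorem makes this precise, uniformly in all parameters. We use the total variation distance $d(P,P')=\frac12\sum_j|P_j-P'_j|$.

\begin{itquote}{\bf Theorem 1.}
For every matched device, every $\psi$, and every $0<\eps<1/2$, we have $w\ge m\eps^R$ and
\begin{equation}
\label{main}
d(P,\,p/q)\le\eps/q ,
\end{equation}
where $p/q=(p_1/q,\dots,p_m/q)$. In particular, an ordinary measurement satisfies $d(P,p)\le\eps$. For each $m$ and $\eps$, the supremum of $d(P,p)$ over states and matched devices equals $\eps$.
\end{itquote}

\emph{Proof.}
A uniform unit vector is a normalized complex Gaussian vector. Hence $1-\langle\chi_k,Q_j\chi_k\rangle$ has the beta law with parameters $(N_k-n_{jk},n_{jk})$. These parameters are $(r_k,n)$ for $k\ne j$, and $(r_j-1,n+1)$ for $k=j$. Note that $r_k\ge(m-1)n$ for all $k$, and $r_j\ge2$.

Let $x_k$ be independent variables with densities
\[
\rho_k(x)\propto x^{r_k-1}(1-x)^{n-1},\qquad 0<x<1 .
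\]
Put $S=\sum_kp_kx_k$, and let $F$ and $f$ be the distribution function and density of $S$. Taking the ratio of the two beta densities in branch $j$ gives
\begin{equation}
\label{tilt}
W_j=\E\left[\frac{(r_j-1)(1-x_j)}{n\,x_j}\,;\ S\le\eps\right].
\end{equation}
Since $S$ has no atoms, $W_j$ is continuous in $\eps$. It is therefore enough to prove the inequalities for almost every $\eps$.

We first derive two identities. Differentiation gives
\begin{align*}
\bigl((1-x)\rho_j\bigr)'&=\Bigl[\frac{(r_j-1)(1-x)}{x}-n\Bigr]\rho_j,\\
\bigl(x(1-x)\rho_k\bigr)'&=\bigl[r_k(1-x)-nx\bigr]\rho_k .
\end{align*}
The functions differentiated on the left vanish at $0$ and $1$. Multiply each equation by $g(S)$, where $g(s)=\int_s^\infty h$ and $h$ is continuous with compact support. Integrate by parts in the corresponding variable, using $\partial S/\partial x_k=p_k$, and average over the other variables. Since $h$ is arbitrary, we obtain for almost every $\eps$
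\begin{equation}
\label{id1}
n\bigl(W_j-F(\eps)\bigr)=(p_j-b_j)f(\eps),
\end{equation}
where $b_j=\E[p_jx_j\mid S=\eps]$, and
\begin{multline}
\label{id2}
\E\bigl[r_k(1-x_k)-nx_k\,;\ S\le\eps\bigr]\\
=f(\eps)\,\E\bigl[p_kx_k(1-x_k)\mid S=\eps\bigr].
\end{multline}
Here $0\le b_j\le p_j$ and $b:=\sum_jb_j\le\eps$.

Multiply \eqref{id2} by $p_k$ and sum over all branches. On the left, $r_k\ge(m-1)n$ gives
\[
\sum_kp_k\bigl[r_k(1-x_k)-nx_k\bigr]\ge n(m-1-mS).
\]
On the right, concavity of $x(1-x)$ gives
\[
\sum_kp_k^2x_k(1-x_k)\le\sum_kp_kx_k(1-x_k)\le S(1-S).
\]
Consequently,
\[
nF(\eps)(m-1-m\eps)\le\eps(1-\eps)f(\eps).
\]
The left side is positive, so $f(\eps)>0$ and
\begin{equation}
\label{abound}
a:=\frac{nF(\eps)}{f(\eps)}\le a_*:=\frac{\eps(1-\eps)}{m-1-m\eps}.
\end{equation}
Identity \eqref{id1} now yields the exact formula
\begin{equation}
\label{exact}
P_j=\frac{p_j-b_j+a}{q-b+ma}.
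\end{equation}

Let $I$ be a set of outcomes and put $u=\sum_{j\in I}p_j-\eps$. Inequality \eqref{main} is equivalent to $P(I)\ge u/q$ for all $I$. This is immediate if $u\le0$, so assume $0<u\le q-\eps$. Then $I$ is nonempty, and \eqref{exact} gives
\[
P(I)\ge\frac{u+\eps-b+a}{q-b+ma}.
\]
It remains to check the sign of
\begin{align*}
&q(u+\eps-b+a)-u(q-b+ma)\\
&\qquad=q(\eps-b)+ub+a(q-mu)\\
&\qquad\ge\eps u+a(q-mu).
\end{align*}
The last expression is affine in $u$ and nonnegative at $u=0$. At $u=q-\eps$ it equals
\[
\eps(q-\eps)-a\bigl[(m-1)q-m\eps\bigr].
\]
This is nonnegative if the bracket is negative. Otherwise \eqref{abound} bounds it below by its value at $a=a_*$, which is
\[
\frac{\eps^2(1-q)}{m-1-m\eps}\ge0 .
\]
This proves \eqref{main}.

Identity \eqref{id1} also gives $W_j\ge F(\eps)$. Moreover,
\[
F(\eps)\ge\prod_k\Pr(x_k\le\eps)\ge\eps^R ,
\]
because $\Pr(x_k\le\eps)$ is the probability of at least $r_k$ successes in $r_k+n-1$ trials with success probability $\eps$. Thus $w\ge m\eps^R$.

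For optimality, take $p_1=1$ and no neutral states, so that $r_1=(m-1)n+1$ and $S=x_1$. By continuity \eqref{abound} and \eqref{exact} hold at every $\eps$, and
\[
d(P,p)=1-P_1=\frac{(m-1)a}{1-\eps+ma},
\]
where
\[
a=n\int_0^\eps\Bigl(\frac x\eps\Bigr)^{(m-1)n}\Bigl(\frac{1-x}{1-\eps}\Bigr)^{n-1}dx .
\]
After the substitution $x=\eps-y/n$, the integrand tends to $e^{-y/a_*}$ as $n\to\infty$. Fatou's lemma and \eqref{abound} give $a\to a_*$. Hence $d(P,p)\to\eps$. \qedbox

\medskip

The smallest matched device provides a direct check. Take $m=2$, $n=1$, $N_1=N_2=3$, and $\eps\le\min(p_1,p_2)$. The probability $W_1$ is the integral of $4(1-x_1)x_2$ over the triangle $p_1x_1+p_2x_2\le\eps$, and $W_2$ is obtained by symmetry. The result is
\begin{equation}
\label{example}
W_j=\frac{2\eps^3\,(p_j-\eps/4)}{3p_1^2p_2^2},\qquad
P_j=\frac{p_j-\eps/4}{1-\eps/2}.
\end{equation}
This agrees with \eqref{exact}, where in this case $a=\eps/4$ and $b_j=\eps/2$.

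\section{Measurement, Collapse, and Correlations}

\subsection{Measurement Problem}

\emph{Question:} Does the walk itself produce records with Born probabilities, and how is it related to the unrestricted GUE dynamics?

\medskip

\emph{Answer:}
The equilibrium law governs records at a fixed time, under repeated inspection, and along a single path. The conservation law can be enforced by adding a deterministic drift to {\bf (RM)}.

\begin{itquote}{\bf Theorem 2.}
Let the device be matched, and let $c$ be as in the Lemma.

(a) Given that $\Psi_t$ lies in a class, the law $P^{(t)}$ of that class satisfies
\begin{equation}
\label{finite}
d(P^{(t)},p/q)\le\frac\eps q+\frac{(1-c)^t}{m\eps^R}.
\end{equation}

(b) If the state is inspected every $t$ steps until a record is found, a record occurs almost surely and its law obeys \eqref{finite}. For $t\ge c^{-1}(R+1)\ln(1/\eps)$, the last term is at most $\eps/2$, and the mean number of inspections is at most $\eps^{-R}$.

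(c) Along almost every path, the fraction of class visits that belong to $C_j$ tends to $P_j$.

(d) Let each step instead be $e^{-i(\lambda A+H)}$, where $H$ is a GUE matrix on all of $\mathcal K$ and $A=\sum_kk|k\rangle\langle k|$. For fixed $t\ge1$, the law in (a) is the limit of the corresponding law as $\lambda\to\infty$.
\end{itquote}

\emph{Proof.}
(a) By the Lemma, $P^{(t)}$ is a mixture of $P$ and another law. The weight of the latter is at most
\[
\frac{\zeta}{(1-\zeta)w+\zeta}\le\frac\zeta w .
\]
Now apply Theorem 1.

(b) Part (a) holds from every starting point. By the Markov property, each inspection succeeds with conditional probability at least $(1-\zeta)w$, whatever the past. Given the past and success, the law of the record obeys \eqref{finite}. The final law is a mixture of these conditional laws, so it obeys the same bound. For the stated $t$ we have $\zeta\le\eps^{R+1}$, and therefore $(1-\zeta)w\ge\eps^R$.

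(c) The Lemma is Doeblin's condition with invariant measure $\mu$. Under this condition, time averages of a bounded measurable function converge almost surely to its $\mu$-average, from every starting point \cite{MT}. Apply this to the indicators of \eqref{leak}.

(d) Let $H_0$ be the part of $H$ that commutes with $A$. Its blocks are independent GUE matrices, as in {\bf (CRM)}. We use a standard averaging argument \cite{Burgarth}. The unitary $U(s)=e^{is\lambda A}e^{-is(\lambda A+H)}$ satisfies
\[
iU'=(H_0+G')U,\quad
G(s)=\int_0^se^{iy\lambda A}(H-H_0)e^{-iy\lambda A}dy .
\]
Every nonzero block of the integrand oscillates with frequency at least $\lambda$, so $\|G\|=O(1/\lambda)$ for fixed $H$. Integration by parts in
\[
e^{iH_0}U(1)-1=-i\int_0^1e^{isH_0}G'(s)U(s)\,ds
\]
gives $\|U(1)-e^{-iH_0}\|=O(1/\lambda)$.

The factor $e^{-i\lambda A}$ commutes with $H_0$ and with every $Q_j$. Hence, for each realization, the pointer weights after $t$ steps converge to those of {\bf (CRM)}. The exponential map is a local diffeomorphism off a null set, so the vectors $\chi_k(t)$ have an absolutely continuous law. The limiting weights therefore have no atom at $1-\eps$, and the class probabilities converge. \qedbox

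\subsection{Choice of Device}

\emph{Question:} Is the counting condition \eqref{matched} only a convenient choice, and what fixes the exponent in the Born rule?

\medskip

\emph{Answer:}
Within {\bf (CRM)}, the Born rule determines the dimensions of the pointer positions up to the common number of background states.

\begin{itquote}{\bf Theorem 3.}
Consider an ordinary measurement with arbitrary dimensions $N_k$ and $n_{jk}$. The law $P$ tends to $p$ as $\eps\to0$, for every $p$ with positive entries, if and only if the device is matched.
\end{itquote}

\emph{Proof.}
Sufficiency follows from Theorem 1. For necessity, note that $n_{jk}=0$ would imply $W_j=0$ for $\eps<p_k$. Thus all $n_{jk}$ are positive. Since $m\ge2$, all $r_{jk}=N_k-n_{jk}$ are positive as well.

Put $R_j=\sum_kr_{jk}$. Near zero, the beta density with parameters $(r_{jk},n_{jk})$ is asymptotic to
\[
\frac{\Gamma(N_k)}{\Gamma(r_{jk})\Gamma(n_{jk})}\,x^{r_{jk}-1}.
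\]
Dirichlet's integral over $\sum_kp_kx_k\le\eps$ then gives
\begin{equation}
\label{asym}
W_j\sim\frac{\eps^{R_j}}{R_j!}\prod_k\frac{\Gamma(N_k)}{\Gamma(n_{jk})\,p_k^{\,r_{jk}}}.
\end{equation}
The limit $W_j/W_i\to p_j/p_i$ forces $R_j=R_i$ and
\begin{equation}
\label{monomial}
\prod_kp_k^{\,n_{jk}-n_{ik}}\,\frac{\Gamma(n_{ik})}{\Gamma(n_{jk})}=\frac{p_j}{p_i}.
\end{equation}
Both sides are homogeneous of degree zero, so the identity holds for all positive $p_k$. Comparing exponents shows that $n_{jk}-\delta_{jk}$ does not depend on $j$. Call it $n_k$; taking $j\ne k$ shows that $n_k\ge1$.

Now $\prod_k\Gamma(n_{jk})=n_j\prod_k\Gamma(n_k)$. The constant in \eqref{monomial} is therefore $n_i/n_j$, and it must equal one. \qedbox

\medskip

Formula \eqref{asym} also identifies the exponent. If $n_{jk}=n+s\delta_{jk}$, then $P_j\to p_j^s/\sum_ip_i^s$. If the device vectors are instead uniform on real spheres, all beta parameters are halved, and one signal state gives probabilities proportional to $\sqrt{p_j}$. The squared amplitude thus reflects the two real dimensions of one complex signal state.

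\subsection{Wave Function Collapse}

\emph{Question:} The walk conserves the weights $p_k$. In what sense does a record reduce the state?

\medskip

\emph{Answer:}
Consider first a nondegenerate observable with orthonormal eigenstates $g_j$, such as localized packets. Include the particle in $\D$, and choose each $Q_j$ to be $|g_j\rangle\langle g_j|$ tensored with a pointer projection. On $C_j$, the reduced state of the particle then has fidelity at least $1-\eps$ with $g_j$. If the walk is stopped there, a second matched device finds $j$ again with equilibrium probability at least $1-2\eps$, by Theorem 1. The original weights survive in the register.

For degenerate observables and general sequences of measurements, we use branch $0$. After the records $j_1,\dots,j_{l-1}$ have been found, the earlier walks are stopped and the next premeasurement writes its label in a new register. For the new device, branch $k\ge1$ is the register content $(j_1,\dots,j_{l-1},k)$. All other contents form branch $0$. Each device is matched, and is inspected as in Theorem 2(b) with $t=\lceil c^{-1}(R+1)\ln(1/\eps)\rceil$.

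This arrangement uses the earlier records to configure the next device. It applies no projection and uses no knowledge of $\psi$.

\begin{itquote}{\bf Theorem 4.}
Let a finite experiment, possibly adaptive, be described by a tree with $V$ measurement nodes. The law of the complete record differs from the standard law $\|M_{j_l}\cdots M_{j_1}\psi\|^2$ by at most $3V\eps/2$ in total variation.

In particular, for $0<\delta<1$, any measurement with $m$ outcomes can be carried out with error at most $\delta$ in a mean number of steps
\[
O\bigl((m/\delta)^5\ln^2(m/\delta)\bigr).
\]
The implied constant depends only on $v$.
\end{itquote}

\emph{Proof.}
In each branch the earlier devices contribute unit vectors, so they do not affect the weights. At the node $(j_1,\dots,j_{l-1})$ we therefore have
\[
p_k=\|M_kM_{j_{l-1}}\cdots M_{j_1}\psi\|^2,\quad
q=\|M_{j_{l-1}}\cdots M_{j_1}\psi\|^2 .
\]
Here $q$ is the standard probability of reaching the node, and $p_k/q$ is the conditional probability given by the projection postulate. The new walk is independent of the earlier ones. By Theorem 2, its record has error at most $\eps/q+\eps/2$.

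Couple the two record processes until they first differ. The probability that this happens at the given node is at most $q(\eps/q+\eps/2)\le3\eps/2$. Nodes with $q=0$ contribute nothing. Summing over nodes proves the first claim.

For the second, store the outcome label in a register and read it by repeated bisection. The tree has $m-1$ nodes and depth $\lceil\log_2m\rceil$. At each node use the two-outcome device with $n=1$ and $(N_0,N_1,N_2)=(2,3,3)$, for which $R=5$. Take $\eps=\delta/(2m)$. By Theorem 2(b), each stage needs $O(\eps^{-5}\ln(1/\eps))$ steps on average. \qedbox

\subsection{Nonlocality and EPR Correlations}

\emph{Question:} Are EPR correlations reproduced, and can the random Hamiltonians be local to the two laboratories?

\medskip

\emph{Answer:}
Treat a pair of measurements as one measurement whose outcomes are the pairs $(\alpha,\beta)$. A matched device then gives the joint quantum law within $\eps$, by Theorem 1. Its Hamiltonians act on both laboratories, however. The next result shows that local Hamiltonians cannot combine a vanishing error with a power-law probability of recording, as Theorem 1 does.

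Let each laboratory contain a qubit and a device, with the devices in a fixed initial state. Suppose the total evolution is $U_A\otimes U_B$, where $(U_A,U_B)$ has any joint law that is independent of the state of the qubits and of $\eps$. Define the classes $C_{\alpha\beta}$ by \eqref{class} with the projections $Q_\alpha\otimes Q'_\beta$, where $\alpha,\beta\in\{0,1\}$. Consider the states
\[
\Phi=\frac{|00\rangle+|11\rangle}{\sqrt2},\qquad
\Phi'=\frac{|01\rangle+|10\rangle}{\sqrt2}.
\]
The Born rule allows only equal outcomes for $\Phi$ and only unequal outcomes for $\Phi'$.

\begin{itquote}{\bf Theorem 5.}
Suppose that, for both states, the conditional probability of a forbidden record tends to zero as $\eps\to0$. Then the probability of obtaining any record decays faster than every power of $\eps$.
\end{itquote}

\emph{Proof.}
The two states have the same reduced state in each laboratory, and this remains true for every realization of $U_A\otimes U_B$. If one evolved state lies in $C_{\alpha\beta}$ at tolerance $\eps$, then $Q_\alpha$ and $Q'_\beta$ each have expectation at least $1-\eps$ in both states. Since
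\[
1-Q_\alpha\otimes Q'_\beta\le(1-Q_\alpha)\otimes1+1\otimes(1-Q'_\beta),
\]
the other state lies in $C_{\alpha\beta}$ at tolerance $2\eps$.

Let $w(\eps)$ and $w'(\eps)$ be the two record probabilities, and let $\eta(\eps)\to0$ bound both conditional error probabilities. A record allowed for one state is forbidden for the other. Hence
\[
(1-\eta(\eps))\,w(\eps)\le\eta(2\eps)\,w'(2\eps),
\]
and the same holds with $w$ and $w'$ exchanged. Their sum $z=w+w'$ satisfies $z(\eps)\le2^{-L}z(2\eps)$ for any fixed $L$ and all sufficiently small $\eps$. Iteration gives $z(\eps)=O(\eps^L)$. \qedbox

\section{Conceptual Implications and Limitations}

\subsection{Role of the Ensemble}

Apart from the drift limit in Theorem 2(d), the GUE enters only through the Lemma. Any step law that dominates a multiple of Haar measure on $\prod_kU(N_k)$ gives the same equilibrium and the same bounds, with its own constant $c$. The Born weights are fixed by the conservation law and the dimensions of the pointer positions.

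Both conditions are restrictive. At any fixed drift strength the unrestricted walk eventually equilibrates on all of $\mathcal K$, so the order of limits in Theorem 2(d) matters. By Theorem 3, even one unequal background dimension destroys the Born rule for sharp records. A symmetry permuting the pointer positions can enforce equality, but we do not claim that laboratory detectors are matched.

\subsection{Rarity of Records}

Rule {\bf (R)} is assumed here, as it is in \cite{K1}, and so is the stopping of a walk once a record is found. A path that is allowed to continue leaves its class and later visits the others.

Records are also much rarer than the probability $1/2$ suggested in \cite{K1}. In example \eqref{example}, with equal weights and $\eps=10^{-2}$, the record probability is about $10^{-5}$. This rarity is why the obstructions of \cite{BG,Mertens} do not apply: at a given time most realizations have no outcome, and the time at which one is found depends on the state.

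That dependence is nonlinear, as \eqref{example} shows. Theorem 1 limits the effect of a distant setting on a marginal outcome law to $2\eps$, but it places no such limit on waiting times. We therefore do not claim that a joint device is compatible with relativistic causality.

\subsection{Quantum-Classical Transition}

The error in Theorem 1 grows with neither the number of outcomes nor the size of the device. An entire history of position measurements may thus be treated as one outcome. If the standard theory assigns probability at least $1-\eta$ to histories near a Newtonian trajectory, a matched device assigns them equilibrium conditional probability at least $1-\eta-\eps$.

This transfers the classical limit of the standard theory to the walk. It does not establish the further claim of \cite{K1} that random kicks suppress the spreading of macroscopic wave packets.

\section{Summary}

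We have derived the Born rule from a state-independent GUE walk that conserves the measured observable. For a matched device, the relative volumes of the detector classes agree with the Born probabilities to within the class tolerance $\eps$, and this bound is optimal. No other device of this type gives the Born rule in the limit of sharp records. The same law governs records after finitely many steps, with an explicit error, and connected devices reproduce the statistics of successive projections.

These results give a proved and quantitative version of the central claim of the random-Hamiltonian approach, together with the conditions it requires. It remains open whether a physical mechanism can supply the recording rule, and whether the counting condition arises in a realistic detector.

\end{document}
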